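\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\bR{\mathbf R}
\newcommand\bH{\mathbf H}
\newcommand\SO{\mathrm{SO}}
\newcommand\Or{\mathrm O}
\newcommand\Sim{\mathrm{Sim}}
\newcommand\eps{\epsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title[Kleinian Lorentzian similarity manifolds]
{A Lorentzian Fried theorem for compact quotients of domains in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the domains of Minkowski $n$-space, $n\geq 3$, on which a group of Lorentzian similarities acts properly discontinuously and cocompactly. We show that such a group is virtually polycyclic or fixes a point. This is the Lorentzian counterpart, for Kleinian manifolds, of Fried's theorem on closed similarity manifolds. When the group is not virtually polycyclic we determine the domain. For $n\geq 4$ it is the interior of a light cone. For $n=3$ there is exactly one more family, the complements of certain Cantor sets of null half-planes. We assume no convexity, no invariant volume and no irreducibility.
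\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be $\bR^n$ with the form $\la x,x\ra=-x_1^2+x_2^2+\dots+x_n^2$. A \emph{Lorentzian similarity} is a map
\[
\gamma(x)=c(\gamma)L(\gamma)x+b(\gamma),\qquad c(\gamma)>0,\quad L(\gamma)\in \Or(V),\quad b(\gamma)\in V .
\]
These maps form a group $\Sim(V)$, and $c$ and $L$ are homomorphisms. A \emph{Lorentzian similarity manifold} is a manifold with an atlas to $V$ whose transition functions lie in $\Sim(V)$. Equivalently, it has a flat torsion-free connection preserving a Lorentzian conformal class. A subgroup $\Gamma$ of $\Sim(V)$ \emph{divides} a nonempty connected open set $\Omega\subset V$ if it preserves $\Omega$ and acts on it properly discontinuously with compact quotient. If the action is free, the manifold $\Omega/\Gamma$ is called \emph{Kleinian}. We assume $n\geq 3$ throughout.

Two neighboring geometries are well understood. For a positive definite form, Fried \cite{Fr} proved that a closed similarity manifold is either Euclidean or \emph{radiant}, which means that its holonomy group fixes a point. For a Lorentzian form and $c\equiv 1$, Carri\`ere \cite{Ca} proved that closed manifolds are complete, and their fundamental groups are then virtually polycyclic by Goldman and Kamishima \cite{GK}.

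The Lorentzian analogue of Fried's classification has been an open problem. Its study was begun by Tsemo \cite{Ts} and Kamishima \cite{Ka}, who treated in particular the complete and the radiant cases. Alexandre \cite{Al} extended Fried's theorem to linear holonomy in a one-parameter diagonal group times a compact group. For Kleinian manifolds, Vey \cite{Ve} proved that a divisible convex affine domain containing no line is a cone. Following Tholozan \cite{Th}, Diaf, Galiay and Hanounah \cite{DGH} recently proved that a divisible domain is the whole space if the linear holonomy lies in a semisimple group of rank one. None of these results applies to a general domain divided by a subgroup of $\Sim(V)$. The linear part of $\Sim(V)$ has real rank two and preserves no volume, and a sequence of similarities can collapse a ball onto a point, a null line or a null hyperplane.

We solve the problem for Kleinian manifolds, up to the virtually polycyclic groups. We do not list those groups, and we make no claim about manifolds that are not Kleinian.

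To state the result, let $C^+$ be the open cone of future timelike vectors. Its projectivization is the hyperbolic space $\bH$, and $\partial\bH$ is the sphere of null directions. We use the same letter for a null direction and for a future vector spanning it. For $n=3$, the \emph{wing} of $\xi\in\partial\bH$ is the closed half-plane
\[
w(\xi)=\{x\in\xi^\perp : \det(\xi,\tau,x)\geq 0\},
\]
where $\tau$ is any future timelike or null vector not parallel to $\xi$. For a closed set $\Lambda\subset\partial\bH$ we put $\Omega(\Lambda)=V-\bigcup_{\xi\in\Lambda}w(\xi)$.

\begin{thm}[Main]\label{thm:main}
Suppose that $\Gamma\subset\Sim(V)$ divides $\Omega$ and is not virtually polycyclic. Then $\Gamma$ fixes a point. With this point as the origin, $\Gamma$ contains a homothety of ratio $c\neq1$, the group $L(\Gamma)$ is discrete, and one of the following holds:
\begin{enumerate}
\item $\Omega=\pm C^+$, and $L(\Gamma)$ is a cocompact lattice in $\Or(V)$.
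\item $n=3$, the group $L(\Gamma)$ is convex cocompact with a Cantor limit set $\Lambda$, and $\Omega=\pm\Omega(\Lambda)$.
\end{enumerate}
Conversely, each of these domains is divided by a subgroup of $\Sim(V)$ that is not virtually polycyclic.
\end{thm}

\begin{cor}\label{cor:top}
A closed Kleinian Lorentzian similarity $n$-manifold either has virtually polycyclic holonomy, or is radiant and finitely covered by $\Sigma\times S^1$, where $\Sigma$ is diffeomorphic to a closed hyperbolic $(n-1)$-manifold.
\end{cor}

The examples themselves are known. Those in (2) are the cones over the projective surfaces with which Choi and Goldman \cite{CG} compactify Margulis spacetimes. The content of the theorem is that there are no others.

Our basic tool is to pull a boundary point back into a compact fundamental set and to examine the Cartan decompositions of the group elements that do this. The technique is that of Fried \cite{Fr}, Carri\`ere \cite{Ca} and Choi \cite{Ch}, and it is applied to divisible domains in \cite{Th} and \cite{DGH}. The argument runs as follows:
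\begin{itemize}
\item[(i)] A sequence $\gamma_i$ with $c(\gamma_i)\to0$ collapses too much to say anything about $\Omega$. We replace it by the conjugates $\gamma_i\delta\gamma_i^{-1}$, which collapse only one direction, and obtain large affine subspaces disjoint from $\Omega$.
\item[(ii)] If the limit set of $L(\Gamma)$ does not lie in a circle, one of these subspaces is a null hyperplane. Then $\Omega$ is convex, and we show that it is a light cone.
\item[(iii)] If the limit set lies in a circle and $\Gamma$ fixes no point, then $\Gamma$ is a free group or a surface group. The subspaces of (i) force a quotient $\Omega/\la g\ra$ to have one end, which these groups do not allow.
\item[(iv)] There remain the linear groups in dimension three, which give the domains $\Omega(\Lambda)$.
\end{itemize}

Section \ref{sec:null} contains the linear preliminaries. Steps (i), (ii) and (iii) occupy Sections \ref{sec:flats}, \ref{sec:half} and \ref{sec:ends}. We prove the Main Theorem in Section \ref{sec:main} and the corollary in Section \ref{sec:cor}. Appendix \ref{app} contains the proof of a density statement used in Section \ref{sec:flats}.

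\section{Null directions and limit sets}\label{sec:null}

In this section we fix notation, recall the facts about limit sets that we need, and describe the domains $\Omega(\Lambda)$.

A subgroup $\Delta$ of $\SO_0(V)$, discrete or not, is \emph{non-elementary} if it has no finite orbit in $\bH\cup\partial\bH$. Its \emph{limit set} $\Lambda$ is the set of accumulation points in $\partial\bH$ of an orbit in $\bH$. The following facts about a non-elementary group are standard (see \cite{CGr}).
\begin{itemize}
\item The set $\Lambda$ is infinite, and it is the smallest nonempty closed invariant subset of $\partial\bH$.
\item The pairs $(h^+,h^-)$ of attracting and repelling points of loxodromic elements $h\in\Delta$ are dense in $\Lambda\times\Lambda$.
\item The span $W$ of $\Lambda$ is a Lorentzian subspace of dimension $m\geq3$. The Zariski closure of $\Delta|W$ contains $\SO_0(W)$. Either $\Delta|W$ is discrete or its closure contains $\SO_0(W)$.
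\item A subgroup containing $[\Delta,\Delta]$ is non-elementary and has the same limit set.
\end{itemize}

We write $Z=W^\perp$. We choose orthonormal coordinates in which $W$ is spanned by $e_1,\dots,e_m$, and $|\cdot|$ denotes their Euclidean norm. Put $e_\pm=(e_1\pm e_2)/\sqrt2$ and let $E$ be the span of $e_3,\dots,e_n$. Every vector is uniquely $se_++v+te_-$ with $v\in E$, and $e_-^\perp=\{s=0\}$.

An unbounded sequence in $\SO_0(W)\times\SO(Z)$ has a subsequence of the form
\begin{equation}\label{eq:cartan}
k_ia_il_i,\qquad a_i(se_++v+te_-)=\lambda_ise_++v+\lambda_i^{-1}te_- .
\end{equation}
Here $\lambda_i\to\infty$, and $k_i\to k$ and $l_i\to l$ in $\SO(m-1)\times\SO(Z)$, a compact group that fixes $e_1$ and preserves $|\cdot|$. If the sequence lies in $\Delta$, then $ke_+$ and $l^{-1}e_-$ belong to $\Lambda$. We call $ke_+$ the \emph{attracting direction} of the subsequence.

\begin{lem}\label{lem:wings}
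Let $n=3$, and let $\Delta\subset\SO_0(V)$ be discrete and non-elementary with limit set $\Lambda$. Let $D(\Lambda)=\Omega(\Lambda)/\bR_+$, an open subset of the sphere of rays.
\begin{itemize}
\item[(i)] Every nonzero $x$ with $\la x,x\ra\geq0$ lies in exactly one wing.
\item[(ii)] $\Delta$ acts properly discontinuously on $D(\Lambda)$.
\item[(iii)] If $\Lambda\neq\partial\bH$, then $D(\Lambda)$ is connected, and $D(\Lambda)/\Delta$ is compact if and only if $\Delta$ is convex cocompact.
\end{itemize}
\end{lem}

\begin{proof}
(i) A null vector is orthogonal to no null direction but its own. A spacelike vector $x$ is orthogonal to exactly two null directions $\xi,\eta$, and $\det(\xi,\eta,x)=-\det(\eta,\xi,x)\neq0$.

(ii) Otherwise there are a sequence \eqref{eq:cartan} in $\Delta$, numbers $\sigma_i>0$ and vectors $y_i\to y$ such that $\sigma_ik_ia_il_iy_i\to x$, with $x,y\in\Omega(\Lambda)$. Write $ly=se_++v+te_-$ and $k^{-1}x=s'e_++v'+t'e_-$. If $s\neq0$, then $x\in\bR ke_+$. If $t'\neq0$, then $y\in\bR l^{-1}e_-$. Both lines miss $\Omega(\Lambda)$, so $s=t'=0$ and $v,v'\neq0$. Hence $v'$ is a positive multiple of $v$. By (i), $v$ lies in $w(e_-)$ or in $w(e_+)$. So $y\in w(l^{-1}e_-)$ or $x\in w(ke_+)$, a contradiction.

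(iii) The sphere of rays consists of the two open discs $\pm C^+/\bR_+$ and a closed annulus. By (i), the wings partition the annulus into arcs that join the two discs. The resulting map from the annulus to $\partial\bH$ is equivariant, and it is continuous because its graph is closed. The set $D(\Lambda)$ is the union of the two discs and the arcs over $\partial\bH-\Lambda$, so it is connected. It is also the union of three closed invariant subsets. Two are copies of $(\bH\cup\partial\bH)-\Lambda$, and the third maps properly to $\partial\bH-\Lambda$. Since $\Delta$ is convex cocompact exactly when it acts cocompactly on $(\bH\cup\partial\bH)-\Lambda$, the statement follows.
\end{proof}

We return to general $n$. For a null direction $\xi$, the quotient $E_\xi=\xi^\perp/\bR\xi$ is a Euclidean space. For $\eta\neq\xi$, both $E_\xi$ and $E_\eta$ are identified with $\xi^\perp\cap\eta^\perp$. This gives an isometry
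\[
\pi_{\eta\xi}:E_\xi\to E_\eta,\qquad v\mapsto v-\frac{\la v,\eta\ra}{\la\xi,\eta\ra}\,\xi .
\]
If $\xi$ and $\eta$ lie in $W$, then $Z$ is a subspace of both $E_\xi$ and $E_\eta$, and $\pi_{\eta\xi}$ is the identity on it.

We identify $E_{e_-}$ with $E$. For $d\in\SO_0(V)$ with $de_-\notin\bR e_-$, define
\[
R(d)=\pi_{e_-,\,de_-}\circ d\ \in\Or(E).
\]
In other words, for $v\in E$ there is a unique $t$ with $d(v+te_-)\in e_-^\perp$, and $R(d)v$ is the $E$-component of this vector. When $n=3$, orient each line $E_\xi$ by the wing $w(\xi)$. Then $d$ preserves these orientations, while $\pi_{\eta\xi}$ reverses them by Lemma \ref{lem:wings}(i). Hence
\begin{equation}\label{eq:minus}
R(d)=-1\qquad\text{when } n=3 .
\end{equation}

This sign is the reason for the exceptional family in the Main Theorem. The next proposition, proved in Appendix \ref{app}, says that there is no other obstruction of its kind.

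\begin{prop}\label{prop:dense}
Let $\Delta\subset\SO_0(V)$ be non-elementary and let $v\in E$. Suppose that $v\in Z$ or that $m\geq4$. Then there are elements $d\in\Delta$ with $de_-\notin\bR e_-$ for which $R(d)v$ is arbitrarily close to $v$.
\end{prop}

\section{Affine subspaces in the complement of a divisible domain}\label{sec:flats}

In this section we make the first reductions and then show that every collapsing sequence in $\Gamma$ produces an affine subspace disjoint from $\Omega$.

From now on $\Gamma$ divides $\Omega$ and is not virtually polycyclic. It is discrete and finitely generated. It suffices to prove the Main Theorem for a normal subgroup of finite index: that subgroup will contain a homothety, so its fixed point is unique and is fixed by $\Gamma$. By Selberg's lemma we may thus assume that $\Gamma$ is torsion-free and that $L(\Gamma)\subset\SO_0(V)$.

The group $L(\Gamma)$ is non-elementary. Otherwise a subgroup of finite index in $\Gamma$ lies in $(\bR_+\times P)\ltimes V$, where $P$ is the stabilizer of a point of $\bH\cup\partial\bH$. This is an amenable Lie group with finitely many components, and its discrete subgroups are virtually polycyclic \cite[Lemma 2.2]{Mi}. We let $\Lambda$, $W$, $Z$ and $m$ refer to $L(\Gamma)$, and we may assume that $L(\Gamma)\subset\SO_0(W)\times\SO(Z)$.

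The homomorphism $c$ is nontrivial on $\Gamma$. Otherwise $\Omega/\Gamma$ is a closed flat Lorentzian manifold, and $\Gamma$ is virtually polycyclic by \cite{Ca} and \cite{GK}. Let $\Gamma_1$ be the kernel of $c$. Then $L(\Gamma_1)$ is non-elementary with limit set $\Lambda$.

We fix a compact set $K\subset\Omega$ with $\Gamma K=\Omega$, and a number $\eps>0$ such that the closed $2\eps$-neighborhood of $K$ lies in $\Omega$. We use properness in the following form:
\begin{itemize}
\item[$(*)$] If $\gamma_i\to\infty$ in $\Gamma$, $y_i\to y$ and $\gamma_iy_i\to x$, then $x$ and $y$ are not both in $\Omega$.
\end{itemize}
We say that a sequence $\gamma_i\in\Gamma$ \emph{collapses at} $x\in V$ if $c(\gamma_i)\to0$ and $\gamma_iy_i\to x$ for some bounded sequence $y_i\in V$.

\begin{lem}\label{lem:conj}
Suppose that $\gamma_i$ collapses at $x$ and that $L(\gamma_i)$ has the form \eqref{eq:cartan}. Let $\delta\in\Gamma_1$ be such that $d=lL(\delta)l^{-1}$ satisfies $de_-\notin\bR e_-$. Then for every $v\in E$, at least one of the lines
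\[
x+k(\bR e_++v),\qquad x+k(\bR e_++R(d)v)
\]
is disjoint from $\Omega$.
\end{lem}

\begin{proof}
Put $c_i=c(\gamma_i)$, and define affine charts
\[
A_i(u)=y_i+c_i^{-1}l_i^{-1}u,\qquad B_i(u)=\gamma_iy_i+k_iu .
\]
Then
\[
\gamma_iA_i(u)=B_i(a_iu),\qquad \delta A_i(u)=A_i(d_iu+b_i),
\]
where $d_i=l_iL(\delta)l_i^{-1}\to d$ and $b_i=c_il_i(\delta y_i-y_i)\to0$.

Let $s,s'\in\bR$. The $e_+$-component of $de_-$ is nonzero. So for large $i$ there is a unique $t_i$ such that, for
\[
u_i=\lambda_i^{-1}se_++v+t_ie_- ,
\]
the $e_+$-component of $u_i'=d_iu_i+b_i$ equals $\lambda_i^{-1}s'$. The numbers $t_i$ converge to the $t$ with $d(v+te_-)\in e_-^\perp$. Hence $u_i'$ converges, and its $E$-component tends to $R(d)v$. It follows that
\[
B_i(a_iu_i)\to x+k(se_++v),\qquad B_i(a_iu_i')\to x+k(s'e_++R(d)v).
\]
The element $\gamma_i\delta\gamma_i^{-1}$ sends $B_i(a_iu_i)$ to $B_i(a_iu_i')$. Its linear part is $k_ia_id_ia_i^{-1}k_i^{-1}$. This tends to infinity, since the $e_+$-component of $a_id_ia_i^{-1}e_-$ is $\lambda_i^2$ times that of $d_ie_-$. By $(*)$, the two limits are not both in $\Omega$. As $s$ and $s'$ were arbitrary, the lemma follows.
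\end{proof}

\begin{thm}\label{thm:flats}
Suppose that $\gamma_i$ collapses at $x$. Then there is $\xi\in\Lambda$ such that $\Omega$ is disjoint from $x+\bR\xi+Z$. If $m\geq4$, then $\Omega$ is disjoint from the hyperplane $x+\xi^\perp$. If $L(\gamma_i)$ has the form \eqref{eq:cartan}, we may take $\xi$ to be its attracting direction.
\end{thm}

\begin{proof}
Suppose first that $L(\gamma_i)$ is bounded. Choose $h\in\Gamma_1$ with $L(h)$ loxodromic, and let $j_i\to\infty$ so slowly that $c(\gamma_i)|h^{j_i}y_i-y_i|\to0$. Then $\gamma_ih^{j_i}$ also collapses at $x$, and $L(\gamma_ih^{j_i})$ is unbounded. So in all cases we may assume that $L(\gamma_i)$ has the form \eqref{eq:cartan}. Put $\xi=ke_+$.

A point of the subspace in question is $x+k(se_++v)$, where $v\in Z$, or $m\geq4$ and $v\in E$. Suppose that it lies in $\Omega$. We apply Proposition \ref{prop:dense} to $lL(\Gamma_1)l^{-1}$, whose limit set also spans $W$. Since $\Omega$ is open, we obtain $d$ in this group with $x+k(se_++R(d)v)\in\Omega$. This contradicts Lemma \ref{lem:conj}.
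\end{proof}

The next lemma supplies a collapsing sequence.

\begin{lem}\label{lem:saddle}
There is $g\in\Gamma$ such that $L(g)$ is loxodromic, with largest eigenvalue $\lambda$, and $c(g)<1<c(g)\lambda$. It has a fixed point $p$, and the sequence $g^i$ collapses at $p$ with attracting direction $g^+$.
\end{lem}

\begin{proof}
Take $\gamma\in\Gamma$ with $c(\gamma)<1$. Take $h\in\Gamma_1$ such that $L(h)$ is loxodromic, with largest eigenvalue $\mu$, and $L(\gamma)h^+\neq h^-$ in $\partial\bH$. The trace of $L(\gamma h^j)$ is
\[
\mu^j\,\frac{\la L(\gamma)h^+,h^-\ra}{\la h^+,h^-\ra}+O(1),
\]
which tends to infinity. So $g=\gamma h^j$ satisfies the inequalities for large $j$. Its linear part then has no eigenvalue of modulus $1$, and so $g$ has a fixed point.
\end{proof}

We end this section by showing that $Z$ splits off from $\Omega$.

\begin{lem}\label{lem:split}
We have $\Omega=\Omega_W\times Z$ for an open connected set $\Omega_W\subset W$. If $\Gamma$ fixes a point, then $Z=0$ and $\Omega$ is a cone with that point as its vertex.
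\end{lem}

\begin{proof}
If $\Omega+Z\neq\Omega$, there are points $x_i\in\Omega$ converging to some $x\notin\Omega$ with $x_i-x\in Z$. Write $x_i=\gamma_iy_i$ with $y_i\in K$. The ball of radius $\eps c(\gamma_i)$ about $x_i$ in $x_i+Z$ lies in $\Omega$, so $\eps c(\gamma_i)\leq|x_i-x|$. Thus $\gamma_i$ collapses at $x$. By Theorem \ref{thm:flats}, $\Omega$ is disjoint from $x+Z$, which contains $x_i$. This is a contradiction.

Now let $\Gamma$ fix the origin. Suppose that $z\in Z$ is nonzero. Take $y\in\Omega_W$, and choose $\gamma_i$ with $\gamma_i(y+iz)\in K$. The points $\gamma_iy$ lie in the projection of $K$ to $W$, which is a compact subset of $\Omega$. So the $\gamma_i$ take only finitely many values, which is impossible since $y+iz\to\infty$. Hence $Z=0$. Finally, the radial vector field descends to the closed manifold $\Omega/\Gamma$. It is therefore complete on $\Omega$, and $\Omega$ is a cone.
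\end{proof}

\section{Domains on one side of a null hyperplane}\label{sec:half}

In this section we show that a single missing null hyperplane determines $\Omega$. We first prove that $\Omega$ is convex. We then pull back a timelike ray to find the fixed point, and finally identify the cone.

\begin{prop}\label{prop:half}
Suppose that $\Omega$ is disjoint from a hyperplane $x+\xi^\perp$ with $\xi\in\Lambda$. Then the conclusion of the Main Theorem holds, with case {\rm (1)}.
\end{prop}

\begin{proof}
Conjugating by $-1$ if necessary, we may assume that $\Omega$ lies in the half-space $\{y:\la y-x,\xi\ra<0\}$. Let $C$ be the interior of the intersection of the $\Gamma$-translates of this half-space. It is an invariant open convex set containing $\Omega$, and $C+\overline{C^+}=C$. The vectors $L(\gamma)\xi$ span $W$. Hence $C=C_W\times Z$, where the closure of $C_W$ contains no line.

The group $\Gamma$ acts on $W=V/Z$ and preserves the Hilbert metric of $C_W$. The open set $\Omega_W$ is the union of the translates of a compact set, so it contains its own $r$-neighborhood in this metric for some $r>0$. Therefore $\Omega_W=C_W$, and $\Omega=C$ by Lemma \ref{lem:split}.

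Fix $x_0\in\Omega$ and put $x_i=x_0+ie_1\in\Omega$. Choose $\gamma_i$ with $\gamma_ix_i\in K$. Let $c_i=c(\gamma_i)$, and let $\lambda_i\geq1$ be the largest singular value of $L(\gamma_i)$. We claim that
\begin{equation}\label{eq:two}
ic_i\lambda_i=O(1),\qquad \lambda_i/c_i=O(i).
\end{equation}

For the first estimate, consider $w_i=\gamma_ix_i-\gamma_ix_0=ic_iL(\gamma_i)e_1$. It is a future vector in $W$ of norm at least $ic_i\lambda_i/2$. If $w_i$ were unbounded, a subsequence of the segments from $\gamma_ix_i$ to $\gamma_ix_0$ would converge to a past-directed ray in $\overline C$ parallel to $W$. The opposite ray also lies in $\overline C$, and so $\overline{C_W}$ would contain a line.

For the second estimate, note that $\Omega$ contains the image under $\gamma_i^{-1}$ of the closed $\eps$-ball about $\gamma_ix_i$. So it contains $x_i\pm u_i$ for some $u_i\in W$ of norm $\eps\lambda_i/c_i$. Choose a basis $\xi_1,\dots,\xi_m$ of $W$ among the vectors $L(\gamma)\xi$. Each function $\la\cdot,\xi_j\ra$ is bounded above on $\Omega$. Hence $|\la u_i,\xi_j\ra|\leq O(1)-\la x_i,\xi_j\ra=O(i)$, and \eqref{eq:two} is proved.

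By \eqref{eq:two}, the numbers $\lambda_i$ are bounded and $c_i\to0$. The points $q_i=\gamma_ix_0$ are bounded because the $w_i$ are, and we may assume that $q_i\to q$. For $\delta\in\Gamma$, the element $\gamma_i\delta\gamma_i^{-1}$ has ratio $c(\delta)$ and bounded linear part, and it moves $q_i$ by $c_iL(\gamma_i)(\delta x_0-x_0)\to0$. Since $\Gamma$ is discrete, these elements take finitely many values. Let $\delta$ run through a finite generating set and pass to a subsequence. Then $\gamma_i\delta\gamma_i^{-1}$ is independent of $i$ for each generator, and it fixes $q$. So $\Gamma$ fixes $q$, which we take as the origin, and $V=W$ by Lemma \ref{lem:split}.

Moreover, the elements $\gamma_i^{-1}\gamma_j$ are central in $\Gamma$, and one of them, say $z$, has $c(z)<1$. The map $L(z)$ fixes the attracting point of every loxodromic element of $L(\Gamma)$, hence every point of $\Lambda$. Its eigenvalues on any two of these null directions have product $1$, so they all equal $1$ and $L(z)=1$. Thus $z$ is a homothety. Since $\la z\ra$ is cocompact in $\bR_+$, the group $L(\Gamma)$ is discrete.

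Now $\Omega$ is a convex cone that contains $C^+$ and no line. Its projectivization $D$ is a properly convex domain containing $\bH$, and $L(\Gamma)$ acts cocompactly on it. Let $y$ be an extreme point of $\overline D$, and let $y_i\in D$ converge to $y$. The points $y_i$ stay within bounded Hilbert distance of an orbit in $\bH$. Since $y$ is extreme, the corresponding points of the orbit also converge to $y$. Thus all extreme points of $\overline D$ lie in $\overline\bH$, and $D=\bH$.
\end{proof}

\section{Fuchsian linear parts and ends}\label{sec:ends}

In this section we assume that $\Omega$ meets every hyperplane $x+\xi^\perp$ with $\xi\in\Lambda$. By Theorem \ref{thm:flats} and Lemma \ref{lem:saddle}, this forces $m=3$. We first show that a group without a fixed point is Fuchsian, and then exclude it by counting ends.

\begin{lem}\label{lem:fuchs}
The group $L(\Gamma)|W$ is discrete. If $\Gamma$ fixes no point, then $\gamma\mapsto L(\gamma)|W$ is injective.
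\end{lem}

\begin{proof}
We use a theorem of Auslander \cite[Theorem 8.24]{Ra}: if a discrete subgroup of a Lie group is projected modulo a closed connected solvable normal subgroup, then the closure of the image has solvable identity component. So this holds for the closure of $L(\Gamma)$. As $\SO(Z)$ is compact, it also holds for the closure of $L(\Gamma)|W$. Hence $L(\Gamma)|W$ is not dense in $\SO_0(W)$, and so it is discrete.

Let $N$ be the kernel. It consists of similarities of the Euclidean norm. Suppose that some $\nu\in N$ has $c(\nu)<1$, and let $q$ be its fixed point. For $\delta\in\Gamma$, the elements $\nu^i\delta\nu^{-i}$ have ratio $c(\delta)$ and bounded linear parts, and they move $q$ by the distance $c(\nu)^i|\delta q-q|$. Since $\Gamma$ is discrete, $\delta q=q$. So if $\Gamma$ fixes no point, $N$ consists of Euclidean isometries, and these act on $W=V/Z$ by translations.

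Let $g$ and $p$ be as in Lemma \ref{lem:saddle}. If $\nu\in N$ acts trivially on $W$, then $\nu p-p\in Z$, and $g^i\nu g^{-i}$ moves $p$ by the distance $c(g)^i|\nu p-p|$. By discreteness $\nu$ fixes $p$. It then has finite order and is trivial. So $N$ embeds in the group of translations of $W$, and it is abelian.

A discrete torsion-free abelian group of Euclidean isometries acts by translations on some affine subspace, and its translation vectors form a lattice, isomorphic to the group, in their span $T$. The linear part of each $\gamma\in\Gamma$ preserves this lattice. Since $L(\Gamma)$ acts irreducibly on $W$, the subspace $T\cap W$ is $0$ or $W$. Also $T/(T\cap W)$ embeds equivariantly in $Z$. Hence $|\det L(\gamma)|T|=1$, and so $c(\gamma)^{\dim T}=1$. As $c$ is nontrivial, $T=0$ and $N$ is trivial.
\end{proof}

\begin{prop}\label{prop:fix}
The group $\Gamma$ fixes a point.
\end{prop}

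The proof takes the rest of this section. Suppose that $\Gamma$ fixes no point. By Lemma \ref{lem:fuchs}, it is a finitely generated, torsion-free, non-elementary Fuchsian group. So it is a nonabelian free group or the group of a closed hyperbolic surface.

Let $g$ and $p$ be as in Lemma \ref{lem:saddle}. If $\Gamma$ acts freely and cocompactly on a connected complex $X$, the number of ends of $X/\la g\ra$ does not depend on $X$ \cite{Sc}. Taking for $X$ a tree or the hyperbolic plane, we see that
\begin{equation}\label{eq:ends}
\Omega/\la g\ra\ \text{ has at least two ends.}
\end{equation}
We will show that it has only one.

Take $p$ as the origin, and use coordinates $(s,v,t)$ on $W$ along the eigenvectors of $g$, so that
\[
g(s,v,t)=(c\lambda s,\ cv,\ c\lambda^{-1}t),\qquad c=c(g).
\]
Let $U$ be the $s$-axis, whose direction is $g^+$. Let $S$ be the plane $\{s=0\}$, whose only null direction is $g^-$. By Theorem \ref{thm:flats}, $\Omega_W$ is disjoint from $U$.

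Choose $\alpha,\beta>0$ with $c^\alpha=(c/\lambda)^\beta=(c\lambda)^{-1}$, and define
\[
\rho(s,v,t)=s\,(|v|^\alpha+|t|^\beta).
\]
This function is $g$-invariant. Together with the projection to $S$, it identifies $Y=(W-U)/\la g\ra$ with $T^2\times\bR$, where $T^2=(S-\{0\})/\la g\ra$. The set $Y_0=\Omega_W/\la g\ra$ is open and connected in $Y$, and so it is not compact.

If $Z\neq0$, then by Lemma \ref{lem:split} the manifold $\Omega/\la g\ra$ is a vector bundle of positive rank over $Y_0$. It therefore has one end, contrary to \eqref{eq:ends}. So we assume that $Z=0$, and we put $F=Y-Y_0$.

\begin{lem}\label{lem:line}
There is a proper map $\bR\to F$ along which $\rho$ runs from $-\infty$ to $+\infty$.
\end{lem}

\begin{proof}
The translates of $U$ under $\Gamma$ are disjoint from $\Omega$ and have infinitely many directions. Suppose that any two of them with different directions meet. Three distinct null directions are linearly independent, so any three translates with distinct directions are concurrent. It follows that all translates pass through one point. This point is fixed by $\Gamma$, contrary to our assumption.

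Hence some translate $\delta U$ is disjoint from $U$ and has direction different from $g^+$. Its direction is not $g^-$ either. Otherwise $\delta g\delta^{-1}$ would share a fixed point with $g$ in $\partial\bH$. In a Fuchsian group it would then share both, so $\delta$ would reverse the axis of $g$ and have order two. Thus $s$ runs through all of $\bR$ along $\delta U$, while $|v|^\alpha+|t|^\beta$ is bounded below by a positive constant.
\end{proof}

\begin{lem}\label{lem:noclopen}
The set $F$ has no nonempty compact open subset.
\end{lem}

\begin{proof}
The preimage of such a subset would be a nonempty set $A$, open and closed in $V-(\Omega\cup U)$, on which $\rho$ is bounded.

We first observe that a null line $\ell$ which meets $A$ and misses $\Omega$ must lie in $S$. Indeed, $\ell$ meets $U$ in at most one point, so it contains a ray that starts in $A$ and misses $U$. This ray lies in $A$. If $\ell\not\subset S$, then $\rho$ is unbounded on the ray.

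Since $V-U$ is connected, $A$ meets $\partial\Omega$. Let $x\in A\cap\partial\Omega$, and write $x=\lim\gamma_iy_i$ with $y_i\in K$. Then $\gamma_i\to\infty$ in $\Gamma$. By Lemma \ref{lem:fuchs}, we may assume that $L(\gamma_i)$ has the form \eqref{eq:cartan}. Put $c_i=c(\gamma_i)$.

Suppose that $c_i\to0$ along a subsequence. Choose two translates $U',U''$ of $U$ whose directions differ from each other and from $l^{-1}e_-$. Each crosses the plane $y_i+l_i^{-1}(e_-^\perp)$ at a bounded distance from $y_i$, and $\gamma_i$ multiplies distances in this plane by at most $c_i$. So the null lines $\gamma_iU'$ and $\gamma_iU''$ come arbitrarily close to $x$. They miss $\Omega$, and hence they meet $A$ for large $i$. By the observation both lie in $S$. This is impossible, since their directions differ.

Thus $c_i\geq c_0$ for some $c_0>0$. Let $\sigma\in\bR$, and let $u\in E$ have norm less than $\eps c_0$. For large $i$ the points
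\[
y_i'=y_i+l_i^{-1}\bigl((c_i\lambda_i)^{-1}\sigma e_++c_i^{-1}u\bigr)
\]
lie within $2\eps$ of $K$, and $\gamma_iy_i'\to x+k(\sigma e_++u)$. By $(*)$ this limit lies in $\partial\Omega$. So $\partial\Omega$ contains a strip about the null line $x+\bR ke_+$ in the plane $x+(ke_+)^\perp$. By the observation this line lies in $S$, and therefore the plane is $S$.

We have shown that $A\cap\partial\Omega$ is a nonempty open subset of $S-\{0\}$. It is also closed there. Hence $\Omega$ is disjoint from $S=(g^-)^\perp$, contrary to the assumption of this section.
\end{proof}

Now consider the exact sequence of Alexander--Spanier cohomology with compact supports:
\[
H^0_c(F)\to H^1_c(Y_0)\to H^1_c(Y)\to H^1_c(F).
\]
The first group vanishes by Lemma \ref{lem:noclopen}. The group $H^1_c(Y)$ equals $\rho^*H^1_c(\bR)$, so the last map is injective by Lemma \ref{lem:line}. Hence $H^1_c(Y_0)=0$, and $Y_0=\Omega/\la g\ra$ has one end. This contradicts \eqref{eq:ends} and proves Proposition \ref{prop:fix}. \qed

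\section{The proof of the Main Theorem}\label{sec:main}

We now combine the last three sections. If $\Omega$ is disjoint from a hyperplane $x+\xi^\perp$ with $\xi\in\Lambda$, then Proposition \ref{prop:half} gives case (1). Suppose that there is no such hyperplane. Then $m=3$, and by Proposition \ref{prop:fix} the group $\Gamma$ fixes a point, which we take as the origin. By Lemma \ref{lem:split}, $n=3$ and $\Omega$ is a cone. By Lemma \ref{lem:fuchs}, $L(\Gamma)$ is discrete.

Apply Lemma \ref{lem:conj} to the sequence $g^i$ of Lemma \ref{lem:saddle}, and use \eqref{eq:minus}. For each $v\in(g^+)^\perp$, at least one of the lines $\bR g^++v$ and $\bR g^+-v$ misses $\Omega$. Since $\Omega$ is a cone, it misses $w(g^+)$ or $-w(g^+)$. Replacing $\Omega$ by $-\Omega$ if necessary, we may assume the former. The orbit of $g^+$ is dense in $\Lambda$, so $\Omega\subset\Omega(\Lambda)$. If $\Lambda$ were the whole circle, $\Omega$ would lie in $\pm C^+$ and would miss a null plane. Hence $\Lambda$ is a Cantor set.

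By Lemma \ref{lem:wings}, $L(\Gamma)$ acts properly discontinuously on the connected set $D(\Lambda)$. The invariant open subset $\Omega/\bR_+$ has compact quotient, so it is also closed. Therefore $\Omega=\Omega(\Lambda)$, and $L(\Gamma)$ is convex cocompact by Lemma \ref{lem:wings}(iii).

To find a homothety, take $y\in\Omega$ and choose $\gamma_i$ with $\gamma_i(iy)\in K$. By properness on $D(\Lambda)$, the elements $L(\gamma_i)$ take finitely many values. Hence $c(\gamma_i)\to0$, and some $\gamma_i^{-1}\gamma_j$ is a homothety of ratio different from $1$. This gives case (2).

For the converse, let $\Delta\subset\SO_0(V)$ be a cocompact lattice, or let $n=3$ and let $\Delta$ be convex cocompact with Cantor limit set $\Lambda$. Then $\Delta$ acts properly discontinuously and cocompactly on $C^+/\bR_+$, or on $D(\Lambda)$ by Lemma \ref{lem:wings}. So the group generated by $\Delta$ and $x\mapsto2x$ divides $\pm C^+$, or $\pm\Omega(\Lambda)$. It contains a nonabelian free group and is not virtually polycyclic. \qed

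\section{The proof of Corollary \ref{cor:top}}\label{sec:cor}

Suppose that $\Gamma$ is not virtually polycyclic. By the Main Theorem the manifold is radiant, and the kernel of $L$ on $\Gamma$ is generated by a homothety $z$. After passing to a subgroup of finite index, $L(\Gamma)$ is a torsion-free subgroup of $\SO_0(V)$, and $\Sigma=(\Omega/\bR_+)/L(\Gamma)$ is a closed manifold. In case (1) it is hyperbolic. In case (2) it consists of two copies of a compact surface of negative Euler characteristic, joined by annuli, and so it is diffeomorphic to a hyperbolic surface.

The ratio $c$ induces a homomorphism from $L(\Gamma)$ to the circle $\bR_+/\la c(z)\ra$. On a subgroup of finite index its image is free abelian, so it lifts to $\bR_+$. We may therefore assume that $\Gamma=\Gamma'\times\la z\ra$ with $L$ injective on $\Gamma'$. Then $\Omega/\Gamma'$ is a principal $\bR_+$-bundle over $\Sigma$. Such a bundle is trivial, and its quotient by $z$ is $\Sigma\times S^1$. \qed

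\appendix
\section{The proof of Proposition \ref{prop:dense}}\label{app}

The argument is a version of Brin's transitivity group for frame flows \cite{Br}; compare also Guivarc'h and Raugi \cite{GR}. We give it in full because $\Delta$ need not be discrete or Zariski dense in $\SO_0(V)$.

Consider the compact space of pairs $(\xi,f)$, where $\xi$ is a null direction in $W$ and $f:E\to E_\xi$ is an isometry. The group $\Delta$ acts on it. Let $\mathcal O$ be the closure of the orbit of $(e_-,\mathrm{id})$. If $(\xi,f)\in\mathcal O$ and $\xi\neq e_-$, then $\pi_{e_-\xi}f$ is a limit of maps $R(d)$ with $d\in\Delta$. So it suffices to find such a pair with $\pi_{e_-\xi}f(v)=v$.

We claim that
\begin{equation}\label{eq:move}
(\xi,f)\in\mathcal O\ \Longrightarrow\ (a,\pi_{ab}\pi_{b\xi}f)\in\mathcal O
\qquad\text{for } a,b\in\Lambda,\ b\notin\{a,\xi\}.
\end{equation}
By density and continuity we may assume that $(a,b)=(h^+,h^-)$ for a loxodromic $h\in\Delta$. The restriction of $h$ to $a^\perp\cap b^\perp$ is orthogonal, so its powers tend to the identity along some sequence $j\to\infty$. Represent a vector of $E_\xi$ by $u\in\xi^\perp\cap b^\perp$, and write $u=u_0+tb$ with $u_0\in a^\perp\cap b^\perp$. Then $h^j\xi\to a$ in $\partial\bH$ and $h^ju\to u_0$. Since $u_0$ represents $\pi_{ab}\pi_{b\xi}u$, this proves \eqref{eq:move}.

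Fix distinct points $a,b\in\Lambda-\{e_-\}$ and put $f_0=\pi_{ab}\pi_{be_-}$. Then $(a,f_0)\in\mathcal O$, and $\pi_{e_-a}f_0$ is the identity on $Z$. This settles the case $v\in Z$.

Now let $m\geq4$. Let $G$ be the set of $\phi\in\Or(E_a)$ such that $(a,\phi f)\in\mathcal O$ whenever $(a,f)\in\mathcal O$. It is a closed subsemigroup of a compact group. Hence it is a compact subgroup, and in particular a real algebraic set. Applying \eqref{eq:move} twice, we see that $G$ contains
\[
Q(b_1,b_2,b_3)=\pi_{ab_3}\pi_{b_3b_2}\pi_{b_2b_1}\pi_{b_1a}
\]
for all $b_1,b_2,b_3\in\Lambda$ for which this is defined. The map $Q$ is rational. The set $\Lambda$ is Zariski dense in the sphere of null directions of $W$, because its Zariski closure is invariant under $\SO_0(W)$. So $G$ contains $Q(b_1,b_2,b_3)$ for all null directions $b_1,b_2,b_3$ in $W$ for which it is defined.

Choose $b_2\neq a$, and let $u_1,u_3$ be any unit vectors in $W\cap a^\perp\cap b_2^\perp$. For $j=1,3$, choose a null direction $b_j\notin\{a,b_2\}$ in the three-dimensional Lorentzian space spanned by $a,b_2,u_j$. The composition of the three maps $\pi$ around the triangle $a,b_j,b_2$ is the identity on the orthogonal complement of this space. It sends $u_j$ to $-u_j$, since each of the three maps reverses the orientations defined by the wings. Hence $Q(b_1,b_2,b_3)$ is the product of the reflections along $u_1$ and $u_3$.

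Such products generate the group $\SO(m-2)$ of rotations of $E_a$ that fix $Z$ pointwise, so $G$ contains this group. As $m-2\geq2$, it acts transitively on each sphere in the orthogonal complement of $Z$. We can therefore choose $\phi\in G$ with $\pi_{e_-a}\phi f_0(v)=v$, and $(a,\phi f_0)$ is the required pair. \qed

\begin{thebibliography}{99}
\bibitem{Al} R. Alexandre, \emph{Closed ray affine manifolds}, arXiv:2109.14417.
\bibitem{Br} M. Brin, \emph{Topological transitivity of one class of dynamic systems and flows of frames on manifolds of negative curvature}, Funct. Anal. Appl. 9 (1975).
\bibitem{Ca} Y. Carri\`ere, \emph{Autour de la conjecture de L. Markus sur les vari\'et\'es affines}, Invent. Math. 95 (1989), 615--628.
\bibitem{CGr} S. S. Chen and L. Greenberg, \emph{Hyperbolic spaces}, in Contributions to Analysis, Academic Press, 1974, 49--87.
\bibitem{Ch} S. Choi, \emph{Canonical decomposition of manifolds with flat real projective structure into $(n-1)$-convex manifolds and concave affine manifolds}, arXiv preprint, 1998.
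\bibitem{CG} S. Choi and W. Goldman, \emph{Topological tameness of Margulis spacetimes}, Amer. J. Math. 139 (2017), 297--345.
\bibitem{DGH} F. Diaf, B. Galiay and M. Hanounah, \emph{On divisible domains of the flat affine space with parallel volume}, arXiv:2611.19331.
\bibitem{Fr} D. Fried, \emph{Closed similarity manifolds}, Comment. Math. Helv. 55 (1980), 576--582.
\bibitem{GK} W. Goldman and Y. Kamishima, \emph{The fundamental group of a compact flat Lorentz space form is virtually polycyclic}, J. Differential Geom. 19 (1984), 233--240.
\bibitem{GR} Y. Guivarc'h and A. Raugi, \emph{Actions of large semigroups and random walks on isometric extensions of boundaries}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 209--249.
\bibitem{Ka} Y. Kamishima, \emph{Lorentzian similarity manifold}, arXiv:1110.1792.
\bibitem{Mi} J. Milnor, \emph{On fundamental groups of complete affinely flat manifolds}, Adv. Math. 25 (1977), 178--187.
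\bibitem{Ra} M. S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.
\bibitem{Sc} P. Scott, \emph{Ends of pairs of groups}, J. Pure Appl. Algebra 11 (1977), 179--198.
\bibitem{Th} N. Tholozan, \emph{Sur la compl\'etude de certaines vari\'et\'es pseudo-riemanniennes localement sym\'etriques}, Ann. Inst. Fourier 65 (2015).
\bibitem{Ts} A. Tsemo, \emph{Closed similarity Lorentzian affine manifolds}, arXiv:math/0207063.
\end{thebibliography}

\end{document}
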